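# A short proof of the sharp $\sigma_k$ Sobolev inequalities for $(k-1)$-admissible metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Wang and Wei used a new fully nonlinear flow to extend the sharp Guan–Wang inequalities on $\mathbb S^n$ from $k$-admissible to $(k-1)$-admissible conformal metrics. We prove their theorem, including the equality case, with a monotone family of elliptic equations. One maximum principle argument bounds the first and second derivatives, and these bounds need not be uniform in the approximation parameter. An appendix proves the $k$-admissible case as well.

## 1. Introduction

Let $(M^n,g_0)$ be closed, connected and locally conformally flat, with $n\ge3$ and Schouten tensor $S$. The Schouten tensor of $g_u=e^{-2u}g_0$ is
$$W(u)=\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g_0+S .$$
We regard it as a matrix in a $g_0$-orthonormal frame, so that $\sigma_j(g_u)=e^{2ju}\sigma_j(W(u))$. Let $\mathcal C_j$ be the set of smooth $u$ with $\sigma_1(g_u),\dots,\sigma_j(g_u)>0$. Put
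$$E_j(u)=\frac1{n-2j}\int\sigma_j(g_u)\,dv_{g_u}\quad(2j\ne n),\qquad
E_{n/2}(u)=-\int_0^1\!\!\int u\,\sigma_{n/2}(g_{tu})\,dv_{g_{tu}}\,dt .$$

On the unit sphere, write $b_j=2^{-j}\binom nj|\mathbb S^n|$ and $I_j=b_j^{-1}\int\sigma_j(g_u)\,dv_{g_u}$.

**Theorem 1** (Ge–Wang–Wei [GWW, Theorem 1.1]). *On $\mathbb S^n$, let $0\le l<k\le n$ and $u\in\mathcal C_{k-1}$. Then*
$$
\begin{aligned}
I_k&\ge I_l^{(n-2k)/(n-2l)} &&\text{if } 2k<n,\\
E_{n/2}(u)&\ge \tfrac{b_{n/2}}{n-2l}\log I_l &&\text{if } 2k=n,\\
I_k&\le I_l^{(n-2k)/(n-2l)} &&\text{if } 2k>n,\ 2l\ne n,\\
I_k&\le \exp\big(-(2k-n)E_{n/2}(u)/b_{n/2}\big) &&\text{if } 2l=n .
\end{aligned}
$$
*In each case equality holds if and only if $g_u$ has constant sectional curvature.*

**Previous results.** The case $k=1$ is the sharp Sobolev inequality of Aubin and Talenti, so we assume $k\ge2$ throughout. For $u\in\mathcal C_k$ the theorem is due to Guan and Wang [GW, Theorem 1 and Corollary 1], with the classification of critical metrics in [V, LL]. In the larger cone, the case $k=2$, $n\ge5$ was treated by flows in [GeW, GWW2].

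The only proof of the full theorem that I know is in [GWW]. It reduces the theorem to that of Guan and Wang through the flow $u_t=(\sigma_k-\epsilon)/\sigma_{k-1}-s_\epsilon$. That reduction requires:

- a gradient bound by moving planes;
- a delicate estimate for the largest eigenvalue of $W$, uniform in $\epsilon$;
- a $C^0$ estimate, in three cases;
- a lower bound for $\sigma_{k-1}$, and convergence of the flow.

**What is new.** We replace all of this by the following statement, which handles every $k$ and $l$ at once.

**Theorem 2.** *Let $2\le k\le n$ and suppose $\mathcal C_k\neq\emptyset$. For every $u\in\mathcal C_{k-1}$ and $\varepsilon>0$ there is $v\in\mathcal C_k$ with $v\le u$ and*
$$E_k(v)\le E_k(u)+\varepsilon,\qquad E_l(v)\ge E_l(u)\quad\text{for all } 0\le l<k .$$

The idea is to push $u$ down until it is $k$-admissible. We arrange that the positive part of $\sigma_k$ is exponentially small wherever the function has moved appreciably, so the motion costs almost no $E_k$.

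The exponential penalty is borrowed from Berman's approximation of plurisubharmonic envelopes [B], and the test function in Lemma 3 from S. Chen [C]. The operator $\sigma_k+\tau\sigma_{k-1}$ is studied in [GLW, GZ]. Gursky and Viaclovsky [GV] used a continuity method that shrinks the cone of ellipticity. The new ingredients are the monotone path (6) and the energy comparison (7).

Sections 2–4 prove Theorem 1 from its $k$-admissible case, which is also the starting point of [GWW]. The appendix proves that case. Nothing from [GWW] is used.

## 2. Preliminaries

**First variation** [V, BV]. Along any smooth path $u=u(t)$, and for every $0\le j\le n$,
$$\frac d{dt}E_j(u)=-\int\sigma_j(g_u)\,\dot u\,dv_{g_u}=-\int e^{(2j-n)u}\sigma_j(W(u))\,\dot u\,dv_{g_0}.\tag{1}$$

**Gårding cones** [CNS; L, Ch. XV]. Let $\Gamma_k$ be the set of symmetric matrices of a given size with $\sigma_1,\dots,\sigma_k>0$. It is an open convex cone, stable under adding nonnegative matrices, and $\sigma_k=0$ on its boundary. On $\Gamma_k$, the function $\log\sigma_k$ is concave and $D\sigma_1,\dots,D\sigma_k$ are positive definite. Since $k\ge2$, we have $|B|^2=\sigma_1^2-2\sigma_2<\sigma_1^2$ for $B\in\Gamma_k$. Hence
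$$\{B\in\Gamma_k:\ \sigma_1(B)\le C,\ \sigma_k(B)\ge 1/C\}\ \text{ is compact.}\tag{2}$$

For an $n\times n$ matrix $W$ and $\tau\in\mathbb R$, let $W\oplus\tau$ be the block diagonal matrix of size $n+1$. Then
$$\sigma_j(W\oplus\tau)=\sigma_j(W)+\tau\sigma_{j-1}(W).$$
So if $W\in\Gamma_{k-1}$, then $W\oplus\tau\in\Gamma_k$ for large $\tau$. Conversely, $W\oplus\tau\in\Gamma_k$ implies $W\in\Gamma_{k-1}$, because $\sigma_{j-1}(W)=\partial_\tau\sigma_j(W\oplus\tau)>0$ for $1\le j\le k$.

**A Bochner inequality.** Let $\Phi$ be a smooth, concave, $O(n)$-invariant function with $D\Phi>0$, defined on an open convex subset of $\Gamma_1$. Suppose $W(v)$ takes values in this subset. Set
$$\varphi=\Phi(W(v)),\qquad (a^{ij})=D\Phi(W(v)),\qquad \Theta=\operatorname{tr}a,\qquad H=\Delta v+|\nabla v|^2 .$$
The linearization of $v\mapsto\Phi(W(v))$ is
$$Lz=a^{ij}(z_{ij}+2v_iz_j-v_pz_p\delta_{ij}).$$

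**Lemma 3.** *With constants depending only on $(M,g_0)$,*
$$3|\nabla v|^2\le 2H+C,\tag{3}$$
$$L|\nabla v|^2=2\langle\nabla v,\nabla\varphi\rangle+2a^{ij}v_{ip}v_{jp}+\Theta\,O(1+|\nabla v|^2),\tag{4}$$
$$LH\ge\Delta\varphi+2\langle\nabla v,\nabla\varphi\rangle+\tfrac12\Theta|\nabla^2v|^2\quad\text{wherever } H\ge C.\tag{5}$$

*Proof.* Since $\operatorname{tr}W>0$ and $n\ge3$, we have $|\nabla v|^2\le2\Delta v+C$. This is (3). Next,
$$\varphi_p=a^{ij}(v_{ijp}+2v_iv_{jp}-v_rv_{rp}\delta_{ij}+S_{ij,p}).$$
Multiply by $2v_p$, commute derivatives and use $|a^{ij}|\le\Theta$. This gives (4).

Differentiating again and using concavity,
$$\Delta\varphi\le a^{ij}(v_{ijpp}+2v_iv_{jpp}-v_rv_{rpp}\delta_{ij})+2a^{ij}v_{ip}v_{jp}-\Theta|\nabla^2v|^2+C\Theta .$$
After commuting derivatives, the first term is $L\Delta v+\Theta\,O(1+|\nabla v|^2+|\nabla^2v|)$. When we combine this with (4), the terms $a^{ij}v_{ip}v_{jp}$ cancel. Using $|\nabla v|^2\le2\Delta v+C$, we obtain
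$$LH\ge\Delta\varphi+2\langle\nabla v,\nabla\varphi\rangle+\Theta\big(|\nabla^2v|^2-C|\nabla^2v|-C\big).$$
Since $H\le3\Delta v+C$, the Hessian is large wherever $H$ is large, and (5) follows. ∎

## 3. Proof of Theorem 2

Choose $T>0$ so that $W(u)\oplus T\in\Gamma_k$ everywhere, and put $h=\sigma_k(W(u)\oplus T)>0$. Fix $\beta>n$. For $\tau\in[0,T]$ consider
$$\boxed{\ \sigma_k(W(v))+\tau\,\sigma_{k-1}(W(v))=h\,e^{\beta(v-u)},\qquad W(v)\oplus\tau\in\Gamma_k .\ }\tag{6}$$
At $\tau=T$ the function $v=u$ is a solution. Every solution lies in $\mathcal C_{k-1}$, and a solution at $\tau=0$ lies in $\mathcal C_k$.

Take $\Phi(W)=\log\sigma_k(W\oplus\tau)$ and $\psi=\log h-\beta u$. In the notation of Section 2, equation (6) reads $\varphi=\beta v+\psi$.

**Step 1: a monotone path.** The linearized operator $L-\beta\colon C^{2,\alpha}\to C^\alpha$ is invertible by the maximum principle and Schauder theory. The implicit function theorem and elliptic regularity give a smooth path of solutions $v_\tau$ with $v_T=u$, on a maximal interval $J\subset[0,T]$ containing $T$. Differentiating in $\tau$,
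$$(L-\beta)\,\partial_\tau v_\tau=-\frac{\sigma_{k-1}(W)}{\sigma_k(W\oplus\tau)}<0 .$$
Evaluating at a minimum of $\partial_\tau v_\tau$ shows that $\partial_\tau v_\tau>0$. In particular $v_\tau\le u$.

**Step 2: the energies.** For $l<k$ we have $\sigma_l(W(v_\tau))>0$, so (1) gives $E_l(v_\tau)\ge E_l(u)$.

By (6), $\sigma_k(W(v_s))\le he^{\beta(v_s-u)}$. Use (1) again and, at each point $x\in M$, substitute $y=v_s(x)$:
$$
\begin{aligned}
E_k(v_\tau)-E_k(u)&=\int_M\int_\tau^T e^{(2k-n)v_s}\,\sigma_k(W(v_s))\,\partial_sv_s\,ds\,dv_{g_0}\\
&\le\int_M h\int_{-\infty}^{u}e^{(2k-n)y+\beta(y-u)}\,dy\,dv_{g_0}\\
&=\frac1{\beta+2k-n}\int_M h\,e^{(2k-n)u}\,dv_{g_0}.
\end{aligned}\tag{7}
$$
Since $h$ does not depend on $\beta$, we can fix $\beta$ so large that this is at most $\varepsilon$.

It remains to show that $0\in J$. From now on constants may depend on $u$, $T$ and $\beta$, but not on $\tau$. We write $v=v_\tau$.

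**Step 3: derivative bounds.** At a maximum of $H$, either $H\le C$ or (5) gives
$$0\ge\beta\Delta v+2\beta|\nabla v|^2+\Delta\psi+2\langle\nabla v,\nabla\psi\rangle\ \ge\ \beta H+\Delta\psi-\beta^{-1}|\nabla\psi|^2 .$$
So $H\le C$ on $M$. By (3), $|\nabla v|\le C$. Also $|W|\le\sigma_1(W\oplus\tau)\le H+C\le C$, and therefore $|\nabla^2v|\le C$.

**Step 4: the path reaches $\tau=0$.** Pick $u_*\in\mathcal C_k$. At a minimum of $v-u_*$ we have $W(v)\oplus\tau\ge W(u_*)\oplus0$, and hence $he^{\beta(v-u)}\ge\sigma_k(W(u_*))>0$ there. Thus
$$\max v\ge-C.\tag{8}$$
Together with Steps 1 and 3, this gives $\|v\|_{C^2}\le C$.

By (6) and (2), $W(v)\oplus\tau$ stays in a compact subset of $\Gamma_k$. The equation $\varphi=\beta v+\psi$ is therefore uniformly elliptic, and it is concave in $\nabla^2v$. The Evans–Krylov and Schauder estimates [GT, Chs. 6, 17] bound all derivatives of $v$.

As $\tau\downarrow\inf J$, the monotone family $v_\tau$ thus converges smoothly to a solution of (6). The implicit function theorem applies again at this limit, so $J=[0,T]$ by maximality. The function $v_0$ has the required properties. ∎

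## 4. Proof of Theorem 1

On $\mathbb S^n$, a constant function $c$ has
$$E_j(c)=\frac{b_j}{n-2j}e^{(2j-n)c}\quad(2j\neq n),\qquad E_{n/2}(c)=-b_{n/2}\,c .$$
In both cases $\frac{d}{dc}E_j(c)=-b_je^{(2j-n)c}<0$. For $u\in\mathcal C_l$, let $c_l(u)$ be the unique constant with $E_l(c_l(u))=E_l(u)$. Substituting these formulas shows that all four inequalities of Theorem 1 say
$$E_k(u)\ge E_k(c_l(u)).\tag{9}$$
In this notation the $k$-admissible case, which is proved in the appendix, reads as follows.

**Proposition 4** (Guan–Wang). *Inequality (9) holds for $u\in\mathcal C_k$, with equality exactly when $g_u$ has constant sectional curvature.*

Let $u\in\mathcal C_{k-1}$. Since $0\in\mathcal C_k$, Theorem 2 applies. It gives $v\in\mathcal C_k$ with $c_l(v)\le c_l(u)$ and
$$E_k(u)+\varepsilon\ge E_k(v)\ge E_k(c_l(v))\ge E_k(c_l(u)).$$
Letting $\varepsilon\to0$ proves (9).

Suppose equality holds at $u$. Then $u$ minimizes $E_k-E_k\circ c_l$ on the open set $\mathcal C_{k-1}$. By (1), its Euler–Lagrange equation is
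$$\sigma_k(g_u)=\frac{b_k}{b_l}\,e^{2(k-l)c_l(u)}\,\sigma_l(g_u).\tag{10}$$
The right side is positive, so $u\in\mathcal C_k$, and $g_u$ has constant curvature by Proposition 4. Conversely, conformal metrics of constant curvature lie in $\mathcal C_k$ and give equality by the same proposition. ∎

## 5. Other manifolds

The same path gives the results of [GWW] on general locally conformally flat manifolds. We first record a monotonicity property:
$$u,v\in\mathcal C_j,\quad v\le u\quad\Longrightarrow\quad E_j(v)\ge E_j(u).\tag{11}$$
Indeed, $wW(\log w)=\nabla^2w+wS-\frac{|\nabla w|^2}{2w}g_0$ is concave in $w$ for the matrix order, an observation going back to Viaclovsky. So the nondecreasing path $\log((1-t)e^v+te^u)$ stays in $\mathcal C_j$, and (1) gives (11).

Suppose $\mathcal C_{k-1}\ne\emptyset$, $l<k$ and $2k,2l\neq n$. Let $Y$ be the infimum (if $2k<n$) or the supremum (if $2k>n$) over $\mathcal C_{k-1}$ of
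$$\int\sigma_k(g_u)\,dv_{g_u}\Big/\Big(\int\sigma_l(g_u)\,dv_{g_u}\Big)^{\frac{n-2k}{n-2l}} .$$
Let $\bar Y$ be the same extremum over $\mathcal C_k$.

**Corollary 5.** *If $\mathcal C_k\neq\emptyset$, then $Y=\bar Y$. If $Y>0$, then $\mathcal C_k\ne\emptyset$.*

*Proof.* Given $u\in\mathcal C_{k-1}$, take $v$ from Theorem 2 and a constant $c\ge0$ with $E_l(v+c)=E_l(u)$. Then $E_k(v+c)\le E_k(v)\le E_k(u)+\varepsilon$. This proves the first claim.

Section 3 used $\mathcal C_k\ne\emptyset$ only to obtain (8). For the second claim it therefore suffices to exclude $\max v_\tau\to-\infty$.

If $2k<n$, then (11), applied to $v_\tau\le u-c$ with $c$ large, would give $E_l(v_\tau)\to\infty$. But $E_k(v_\tau)$ is bounded above by (7), which contradicts $Y>0$.

If $2k>n$, start from a $u$ with $E_k(u)<0$, and choose $\beta$ so that $E_k(v_\tau)\le E_k(u)/2$. Since $W(v_\tau)$ is bounded, $\max v_\tau\to-\infty$ would give $E_k(v_\tau)\to0$, again a contradiction. ∎

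Guan and Wang showed that $\bar Y$ is attained, and hence positive, when $\mathcal C_k\neq\emptyset$ [GW, Corollary 1, stated for oriented $M$]. Combined with this result, which [GWW] also quotes, the case $l=k-1$ gives [GWW, Theorem 1.6].

## Appendix. Proof of Proposition 4

A reader who accepts the Guan–Wang theorem can skip this appendix. We specialize their argument to the sphere, using Ye's reflection method [Y] and an Obata-type identity as in [V].

It suffices to treat $l=k-1$, where (9) says $c_k(u)\le c_{k-1}(u)$. Indeed, together with the classical case $k=1$, this gives $c_k\le c_{k-1}\le\dots\le c_l$. Moreover, $c_k=c_l$ then forces $c_k=c_{k-1}$.

**Round metrics give equality.** A conformal metric of constant curvature is $e^{-2c}\Psi^*g_0$, with $\Psi$ in the identity component of the Möbius group. Along a path from $\Psi$ to the identity, the volume and the curvatures $\sigma_j$ are constant. By (1), so is each $E_j$. Hence $c_j=c$ for all $j$.

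**Critical metrics are round.** Let $u\in\mathcal C_k$, $g=g_u$, $f=e^{-u}$ and $\eta=\frac12e^u(1+|\nabla u|^2)$. From $(\nabla_g^2z)_{ij}=z_{ij}+u_iz_j+u_jz_i-u_pz_p\delta_{ij}$ and $S=\frac12g_0$ we get
$$\nabla^2_gf=\eta\,g-f\,W(u).\tag{12}$$
The Newton tensors $D\sigma_j(g^{-1}W)$ are divergence free for $g$ [V]. Contract (12) with them and integrate. With $p_j=\sigma_j(g)/\binom nj$, this gives
$$\int\eta\,p_{j-1}\,dv_g=\int f\,p_j\,dv_g\qquad(1\le j\le n).$$
Suppose $p_k=\lambda p_{k-1}$ for a constant $\lambda$. Then
$$\int\eta\,\frac{p_{k-1}^2-p_kp_{k-2}}{p_{k-1}}\,dv_g=\int\eta\,(p_{k-1}-\lambda p_{k-2})\,dv_g=\int f\,(p_k-\lambda p_{k-1})\,dv_g=0 .$$
By Newton's inequality and its equality case, the Schouten tensor is pure trace. So $g$ is Einstein and conformally flat, hence round. With (10), this settles the equality case once (9) is known.

**The flow.** On $\Gamma_k$ the quotient $\sigma_k/\sigma_{k-1}$ is concave and homogeneous of degree one, with positive definite derivative [L, Ch. XV]. Use the notation of Section 2 with $\Phi=\log(\sigma_k/\sigma_{k-1})$ and $v=u$. Homogeneity and concavity give
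$$a^{ij}W_{ij}=1,\qquad \Theta\ge e^{\Phi(\mathrm{Id})-\varphi}.$$

Put $q=\varphi+2u=\log(\sigma_k(g)/\sigma_{k-1}(g))$. Starting from $u^0\in\mathcal C_k$, solve the parabolic equation $u_t=q$ in $\mathcal C_k$ on its maximal time interval. Then add a function of $t$ to keep $E_{k-1}$ constant. The result satisfies
$$u_t=q-\bar q(t),$$
where $\bar q$ is the mean of $q$ with respect to $\sigma_{k-1}(g)\,dv_g$. By (1),
$$\frac d{dt}E_k=-e^{\bar q}\int(e^{u_t}-1)\,u_t\,\sigma_{k-1}(g)\,dv_g\le0.\tag{13}$$
The constants below do not depend on $t$.

*Bounds for $u$ and $\nabla u$.* For any pair of antipodal poles, write $g_0=(\cosh s)^{-2}(ds^2+g_{\mathbb S^{n-1}})$ and put $U=u+\log\cosh s$. For a large $R$ independent of the poles, at $t=0$ we have
$$U(s,\theta)\ge U(2R-s,\theta)\qquad\text{for } s\ge R.\tag{14}$$
To see this, note that $|\partial_su^0|\le C/\cosh s$. So $U$ is increasing for $s$ beyond some $s_0>0$, which covers the case $2R-s\ge s_0$. Otherwise $s-|2R-s|\ge2(R-s_0)$, and (14) follows because $U-|s|$ is bounded.

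The reflection $s\mapsto2R-s$ is a conformal diffeomorphism of $\mathbb S^n$, so the reflected metric solves the same flow. Since $\Gamma_k$ is convex, the difference of the two conformal factors solves a linear parabolic equation on the cap $\{s\ge R\}$, pole included. It vanishes on the boundary, so (14) persists by the maximum principle.

Thus $\partial_sU\ge0$ at $s=R$. That is, the derivative of $u$ along the unit vector $\cosh R\,\partial_s$ is at least $-\sinh R$. The poles are arbitrary, so $|\nabla u|\le\sinh R$. By (11), $\min u\le c_{k-1}(u^0)\le\max u$, and therefore $|u|\le C$.

*Bound for $N=|\nabla^2u|$.* By Cauchy–Schwarz,
$$\Theta^{-1}\le a^{ij}W_{ip}W_{jp}\le2a^{ij}u_{ip}u_{jp}+C\Theta .$$
So (4) gives $(\partial_t-L)|\nabla u|^2\le C+C\Theta-\Theta^{-1}$. Wherever $H$ is large, (5) gives $(\partial_t-L)H\le2\sqrt n\,N+C-\frac12\Theta N^2$. Hence, wherever $G=H+16n|\nabla u|^2$ is large,
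$$(\partial_t-L)G\le2\sqrt n\,N+C-\tfrac14\Theta N^2-16n\,\Theta^{-1}\le C-2\sqrt n\,N<0 .$$
It follows that $G\le C$, and so $|W|\le\sigma_1(W)\le C$. Since $\sigma_k/\sigma_{k-1}\le C\sigma_1$, we also get $q,\bar q\le C$.

*Lower bound for $\varphi$.* We have $(\partial_t-L)q=2u_t$ and $u_t\ge\varphi-C$. Computing $Lf$ from (12),
$$(\partial_t-L)(q-f)=(2+f)u_t-f+\tfrac12f\,\Theta\,(1+|\nabla u|^2)\ge C^{-1}e^{-\varphi}-C(1+|\varphi|).$$
The right side is positive when $\varphi$ is very negative. So $q-f$, and with it $\varphi$, is bounded below. By Maclaurin's inequality, $\sigma_k(W)^{1/k}\ge C^{-1}e^\varphi\ge C^{-1}$.

*Conclusion.* By (2), $W$ stays in a compact subset of $\Gamma_k$. The parabolic Evans–Krylov and Schauder estimates [L, Chs. IV, XIV] give existence for all time, with uniform bounds on all spatial derivatives.

Since $E_k$ is bounded along the flow, (13) gives times $t_i\to\infty$ at which $u_t\to0$ in $L^2$. A subsequence of $u(t_i)$ converges smoothly to some $u^\infty\in\mathcal C_k$ with $q$ constant. This limit is round, as shown above, so
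$$E_k(u^0)\ge E_k(u^\infty)=E_k(c_{k-1}(u^\infty))=E_k(c_{k-1}(u^0)).\qquad∎$$
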